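# Sharp stability of the Chapman–Kolmogorov equation for finite Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Ulam's stability problem for the Chapman–Kolmogorov equation in continuous time. Let $P_t$ be $d\times d$ stochastic matrices that tend to the identity as $t\downarrow0$ and satisfy $P_{s+t}=P_sP_t$ up to an error $\varepsilon$ at all lags. We show that a single Markov semigroup approximates them to within $d^C\varepsilon^{1/(d-1)}$, uniformly over $t\ge0$, where $C$ is an absolute constant. No mixing or irreducibility condition is needed. A lower bound of $\varepsilon^{1/(d-1)}/100$ shows that the exponent is optimal for every $d$. The rate becomes linear if negative transition rates are allowed, and stability fails on a countably infinite state space.

## 1. Introduction

A Markov model is seldom checked against the full law of the process it describes. What is usually available is a family of transition matrices $P_t$, indexed by the lag, and the check consists of comparing the two sides of the Chapman–Kolmogorov equation
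$$P_{s+t}=P_sP_t,\qquad s,t\ge0. \tag{1.1}$$
This is, for instance, the standard way of validating Markov state models in molecular kinetics [16]. Equality is not to be expected in such applications. If (1.1) holds up to a small error $\varepsilon$ at all lags, must some Markov chain reproduce the matrices $P_t$, up to a small error, at all lags?

Iterating the approximate equation shows that $P_{nh}$ is within $(n-1)\varepsilon$ of $P_h^n$, which says nothing after $1/\varepsilon$ steps. A chain can have several arbitrarily separated time scales, and the slow ones are often those of interest. The difficulty is to fit all of them with one generator.

The question is Ulam's stability problem [19] for equation (1.1). Hyers [7] solved that problem for the additive equation. The exponential equation has been studied for scalar values and for commutative algebras [1, 6], and the flow equation in dimension one [15]. In the noncommutative case, Kazhdan [10] proved stability for unitary representations of amenable groups, and Johnson [9] treated amenable Banach algebras. These averaging arguments do not apply to the half-line, and they do not address positivity. The closest recent work concerns almost idempotent maps, which correspond to a $P_t$ that does not depend on $t>0$. Kitaev [11] obtained a dimension-free approximate factorization of such quantum channels. Li, Lin and Ragone [12] rounded them to exact idempotents, with a sharp exponent, when the rank is fixed.

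Two parts of the Markov chain literature are also related. Perturbation theory compares two chains that are both given, in terms of a mixing rate [14] or of relative errors in the entries [17, 18]. Regularization methods for credit ratings turn a matrix logarithm with negative rates into a generator [4, 8], with error bounds at a fixed horizon. We know of no earlier result that gives stability of (1.1) uniformly in time for a general finite state space, even without a rate.

We will show that the worst distance to a Markov semigroup on $d$ states lies between $\varepsilon^{1/(d-1)}/100$ and $d^C\varepsilon^{1/(d-1)}$. Thus the equation is stable and its Hölder exponent is exactly $1/(d-1)$. In particular, a check based on (1.1) can guarantee an accurate Markov model only when the error is exponentially small in the number of states.

Section 2 recalls how a chain is reduced to a subset of its states. Section 3 describes the construction of the generator. The results are stated in Section 4 and illustrated in Section 5. All proofs are in Section 6.

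## 2. Reduction of a chain to a subset of states

Let $S$ have $d\ge2$ elements and put $\alpha=1/(d-1)$. For any matrix, let $\|A\|=\max_x\sum_y|A(x,y)|$. Positive and negative parts, absolute values, square roots and inequalities are taken entrywise. A positive vector is identified with the corresponding diagonal matrix. A *generator* is a matrix with zero row sums and nonnegative off-diagonal entries. We write
$$R_s(L)=s(s-L)^{-1},\qquad s>0.$$
The letters $C$ and $c$ denote sufficiently large and sufficiently small absolute constants, which may change from line to line. The symbol $O(a)$ denotes a matrix of norm at most $Ca$.

Split $S=F\cup W$ into eliminated and retained states, with $W\neq\emptyset$, and let $\iota$ be the $S\times W$ inclusion matrix. For a matrix $L$ with $L_{FF}$ invertible, let $U$ be $(-L_{FF})^{-1}$ padded with zeros, and set
$$J=(I+UL)\iota,\qquad K=\iota^T(I+LU),\qquad L^W=\iota^T(L+LUL)\iota .$$
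Thus $L^W$ is the Schur complement. We write it $\hat L$ when $F$ is a single state. Block multiplication gives $\iota^TJ=K\iota=I$ and
$$J\iota^T=I+UL,\qquad \iota K=I+LU,\qquad LJ=\iota L^W,\qquad KL=L^W\iota^T. \tag{2.1}$$
If $L\mathbf 1=0$, then $J\mathbf 1=\mathbf 1$ and $L^W\mathbf 1=0$. For a second matrix $L'=L+X$, it follows from (2.1) that
$$L'^W-L^W=KXJ',\qquad K'-K=KXU'. \tag{2.2}$$
In particular, if $L'^W=L^W$, then
$$X=-LUX+\iota KX,\qquad KX=-KXU'L'. \tag{2.3}$$

For a generator $Q$ these matrices have a familiar meaning [13]. The matrix $U$ gives the expected occupation times before $W$ is reached, $J$ is the hitting distribution of $W$, and $Q^W$ generates the chain watched only on $W$. Also $K\ge0$, and $m=K\mathbf 1$ gives the mean elapsed time per unit of time spent at each retained state.

## 3. Construction of the approximating generator

We work with the Laplace transform of $P_t$. A continuous family $(G_s)_{s>0}$ of real matrices is called an *$\eta$-resolvent* if $G_s\mathbf 1=\mathbf 1$, $\|G_s\|\le1+\eta$, $G_s\to I$ as $s\to\infty$, and $N_s=I-G_s$ satisfies
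$$\|N_s-\theta N_r-(1-\theta)N_sN_r\|\le\eta,\qquad \|N_s-\theta N_r-(1-\theta)N_rN_s\|\le\eta \tag{3.1}$$
for $0<r\le s$ and $\theta=r/s$. With $\eta=0$, this is the resolvent equation.

A real matrix $L$ with $L\mathbf 1=0$ is called an *$\eta$-generator* if $R_s(L)$ exists and has norm at most $1+\eta$ for all $s>0$. For a matrix with unit row sums, this norm bound says that the negative parts in each row total at most $\eta/2$. Such a matrix is within $\eta$ of its row-normalized positive part, which is stochastic.

The first step of the construction replaces an approximate resolvent by the exact resolvent of a matrix $L$, which may have negative rates. The second step removes the negative rates, moving from fast time scales to slow ones. Successive elimination of fast states is a standard device for multiscale chains (see, e.g., [2]). Here the matrix is also modified along the way, and the following object records our progress.

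A *stage* consists of a set $W$, numbers $\sigma>0$ and $0<\eta\le1$, a matrix $L$ with $L\mathbf 1=0$, and a generator $Q$ that agrees with $L$ outside $W\times W$ and has $Q_{FF}$ invertible. The matrices $U,J,K$ are then common to $L$ and $Q$. Put
$$m=K\mathbf 1,\qquad A=m^{-1}L^W,\qquad T=m^{-1}Q^W .$$
Kill the $Q$-chain at rate $\sigma m(x)$ at each $x\in W$. Let $H(u,v)$ be the probability that the killed chain, started at $u$, visits $v$, with $H(u,u)=1$. We require:

- **(S1)** $\sigma\|U\|\le1$;
- **(S2)** $A$ is an $\eta$-generator;
- **(S3)** $|T-A|\le\sigma\sqrt{\eta\,(\eta\vee H)}$ off the diagonal of $W\times W$.

On $W\times W$, the function $H$ is also the hitting probability of the $T$-chain killed at rate $\sigma$. By the strong Markov property and (S3),
$$H(u,v)H(v,w)\le H(u,w),\qquad \|T-A\|\le2d\sigma\sqrt\eta . \tag{3.2}$$

If some retained state is fast on the scale $\sigma$, we eliminate it. Otherwise we prune the rates and pass to a slower scale. Pruning multiplies the rate of an unlikely jump $u\to v$ by $(1-\delta/H(u,v))^+$. Hitting probabilities are also used in [18] to measure the sensitivity of a chain to a single entry.

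The exponent comes from (3.2). A path from $x$ to $y$ through distinct states has at most $d-1$ edges, so one of its edges has $H\le H(x,y)^{\alpha}$. Pruning at level $\delta$ can therefore remove every flow of size $\delta^{d-1}$.

## 4. Stability properties

### 4.1. Assumptions

We consider families $(P_t)_{t\ge0}$ of $d\times d$ matrices, with $d\ge2$, under the following conditions.

**Assumption (A1).** Each $P_t$ is stochastic.

**Assumption (A2).** $P_0=I$ and $P_t\to I$ as $t\downarrow0$.

**Assumption (A3).** $\|P_{s+t}-P_sP_t\|\le\varepsilon$ for all $s,t\ge0$, where $\varepsilon>0$.

With $\varepsilon=0$, these conditions define a standard transition function, so that $P_t=e^{tQ}$ for a generator $Q$ [3]. Measurability in $t$ is not assumed.

### 4.2. Approximation uniformly in time

**Theorem 1.** *Under Conditions (A1)–(A3), there is a generator $Q$ such that*
$$\sup_{t\ge0}\|P_t-e^{tQ}\|\le d^C\varepsilon^{1/(d-1)} .$$

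The bound does not depend on the time scales of $P$. The next result shows that the small exponent is due entirely to the positivity of the rates.

**Theorem 2.** *Under Conditions (A1)–(A3), there is a real matrix $L$ with $L\mathbf 1=0$ such that*
$$\sup_{t\ge0}\|P_t-e^{tL}\|\le d^{Cd}\varepsilon .$$

Theorem 1 also provides a regularization of negative rates that is valid over an infinite horizon.

**Corollary 1.** *Let $L$ be real, with $L\mathbf 1=0$ and $\sup_t\|e^{tL}\|\le1+\eta$, where $0<\eta\le1$. Then some generator $Q$ satisfies $\sup_t\|e^{tL}-e^{tQ}\|\le d^C\eta^{1/(d-1)}$.*

### 4.3. Optimality of the rate

**Theorem 3.** *For every $d\ge2$ and $0<\varepsilon\le1$, there is a family satisfying (A1)–(A3), analytic in $t$, such that every generator $Q$ has*
$$\sup_{t\ge0}\|P_t-e^{tQ}\|\ge\varepsilon^{1/(d-1)}/100 .$$

Comparing Theorems 1 and 3, we see that the dependence on $\varepsilon$ is exact. The two bounds differ by a power of $d$, which we have not optimized. As $d\to\infty$, the worst distance tends to zero if $\log(1/\varepsilon)\ge Cd\log d$, and it stays bounded away from zero if $\log(1/\varepsilon)/d$ is bounded. For $d\ge3$, applying Theorem 2 to the family of Theorem 3 and letting $\varepsilon\to0$ shows that the exponent in Corollary 1 is also optimal.

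**Theorem 4.** *On a countably infinite state space, for every $\varepsilon>0$ there is a family satisfying (A1)–(A3) whose uniform distance from every standard Markov transition function is at least $1/(2e)$.*

## 5. Examples

The usual treatment of a negative rate is to set it to zero and adjust the diagonal. This gives a nearest generator in norm [4], but it can fail completely at long lags. For small $p>0$, take
$$L=\begin{pmatrix}-p+p^2&p&-p^2\\1-p&-1&p\\0&0&0\end{pmatrix}.$$
This matrix has rank one, so $e^{tL}=I+(1-e^{-\lambda t})L/\lambda$ with $\lambda=1+p-p^2$. Hence $\|e^{tL}\|\le1+2p^2$. The negative rate cancels the flow $1\to2\to3$. Once it is set to zero, the chain started at $1$ is eventually absorbed at $3$, whereas $e^{tL}(1,3)\le0$ for all $t$. If the much larger positive rate $L(1,2)=p$ is deleted as well, the error is of order $p$ at all lags. This is why positive rates have to be pruned.

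The lower bounds use a longer route. Let $S=\{1,\dots,d\}$. Let $\Lambda$ be the stochastic matrix for which $d$ is absorbing and each $i<d$ moves to $i+1$ with probability $p$, and to $1$ otherwise. Put
$$P_t=\sum_{n\ge0}e^{-t}\frac{t^n}{n!}\,\Lambda^{\min(n,2d)} . \tag{5.1}$$
Each step $i\to i+1$ is visible at short lags with probability of order $p$. Any Markov chain with these steps eventually reaches $d$. The family (5.1) suppresses this slow absorption, and doing so violates (1.1) only at order $dp^{d-1}$.

## 6. Technical proofs

### 6.1. Technical lemmas

The first two lemmas show that approximate resolvents survive the removal of a fast state.

**Lemma 1.** *Let $G$ be an $\eta$-resolvent with $\eta\le c$. Suppose that $G_s=R_s(B)$ for $s\ge\sigma$, where $\sigma/11\le\|B\|\le\sigma/9$ and $-B(z,z)\ge\|B\|/3$. Then*
$$g_s:=N_s(z,z)\ge c\|N_s\|>0\qquad\text{for all }s>0.$$
*Let $J_s,K_s,\hat N_s$ be formed from $N_s$ with $F=\{z\}$. Then $\|J_s\|,\|K_s\|\le C$, and $\hat G_s=I-\hat N_s$ is a $C\eta$-resolvent. Moreover, $\hat G_s=R_s(\hat B)$ whenever $G_s=R_s(B)$.*

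*Proof.* For $s\ge\sigma$, the Neumann series gives $\|N_s+B/s\|\le\|B\|/(8s)$. This proves the first claim in that range and shows that $g_\sigma\ge c$. For every $r$, the bound on the negative entries of $G_r$ gives
$$\|e_z^TN_r\|\le2\sum_{y\ne z}|G_r(z,y)|\le2g_r+2\eta . \tag{6.1}$$
For $r<\sigma$, row $z$ of the second inequality in (3.1) gives $\|e_z^TN_\sigma\|\le\|e_z^TN_r\|+\eta$. Thus $g_r\ge c$, while $\|N_r\|\le3$. The bounds on $J_s$ and $K_s$ follow.

We have $\hat G_s(x,y)=G_s(x,y)+G_s(x,z)G_s(z,y)/g_s$. The negative parts in a row therefore total at most $\eta/2+\eta\|N_s\|/g_s\le C\eta$. Row sums, continuity and the limit at infinity are preserved. By (2.1),
$$K_s\{N_s-\theta N_r-(1-\theta)N_sN_r\}J_r=\hat N_s-\theta\hat N_r-(1-\theta)\hat N_s\hat N_r .$$
Using $K_r$ and $J_s$ gives the identity for the other order. This proves (3.1) for $\hat G$, with $C\eta$.

Finally, $G_s=R_s(B)$ is equivalent to $sN_s+B-BN_s=0$. Multiply on the left by the matrix $K$ of $B$ and on the right by $J_s$ to obtain the same equation with hats. ∎

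**Lemma 2.** *Let $A$ be an $\eta$-generator with $\eta\le c$.*

(i) *If $A\ne0$ and $-A(z,z)\ge\|A\|/3$, then eliminating $z$ gives a $C\eta$-generator $\hat A$.*

(ii) *If the vector $v$ has entries in $[1/2,2]$, then $vA$ is a $C\eta$-generator.*

*Proof.* Part (i) is Lemma 1 with $\sigma=10\|A\|$. For (ii), rescale so that $v$ has entries in $[1,4]$. With $G=R_s(A)$,
$$R_s(vA)=\{I-G(I-v^{-1})\}^{-1}Gv^{-1}.$$
Since $\|I-v^{-1}\|\le3/4$, the right side is a Lipschitz function of $G$ on $\|G\|\le1.1$. It is stochastic when $G$ is stochastic, and $R_s(A)$ is within $\eta$ of a stochastic matrix. ∎

For $x\ne y$ and $\rho>0$, let
$$\Pi_\rho[A](x,y)=\max\prod_{i=1}^{\ell}\frac{A(x_{i-1},x_i)^+}{\rho},$$
where the maximum is over paths $x=x_0,\dots,x_\ell=y$ through distinct states. When all factors are at most one, erasing loops shows that this also bounds the product along any walk from $x$ to $y$.

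**Lemma 3.** *The following hold off the diagonal, for matrices on at most $d$ states.*

(i) *Let $H$ be the hitting probability for a generator $T$ with killing rate $\sigma$. If the exit rates of $T$ are at most $\sigma$, then $H\ge\Pi_{2\sigma}[T]$. If $T\le\sigma/(2d)$, then $H\le\Pi_{\sigma/(2d)}[T]$.*

(ii) *Let $0\le T\le\rho$ and $M=\eta\vee\Pi_\rho[T]$. If $T\le A^++\rho\sqrt{\eta M}$, then $M\le4\eta\vee\Pi_{\rho/2}[A]$.*

(iii) *If $A$ is an $\eta$-generator and $\rho\ge\|A\|$, then $A^-\le\rho\sqrt{\bar\eta\,(\bar\eta\vee\Pi_\rho[A])}$, where $\bar\eta=25d^2\eta$.*

*Proof.* (i) The lower bound is obtained by following one path. For the upper bound, a jump $u\to v$ has probability at most $T(u,v)/\sigma$, and there are at most $d^{\ell-1}$ walks of length $\ell$ between two states. Now use $\sum_{\ell\ge1} d^{\ell-1}(2d)^{-\ell}\le1$.

(ii) Suppose that $M(x,y)>4\eta$ and take a maximizing path. Each of its edges $e$ is itself a maximizing path between its endpoints, so $M(e)=T(e)/\rho>4\eta$. The hypothesis then gives $A^+(e)\ge T(e)/2$. Multiply along the path.

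(iii) Put $M=\eta\vee\Pi_{2\rho}[|A|]$. For $s\ge4d\rho$, the Neumann series gives, off the diagonal,
$$-\eta\le R_s(A)\le\frac As+M\sum_{\ell\ge2}d^{\ell-1}\Big(\frac{2\rho}s\Big)^\ell\le\frac As+\Big(\frac{2d\rho}s\Big)^2M .$$
For each entry choose $s=4d\rho\sqrt{M/\eta}$. This gives $A^-\le\rho\sqrt{\bar\eta M}$. Part (ii), applied to $|A|$ with parameters $2\rho$ and $\bar\eta/4$, yields $M\le\bar\eta\vee\Pi_\rho[A]$. ∎

The next lemma bounds the effect of a modification on all time scales at once.

**Lemma 4.** *Consider a stage with $d\sqrt\eta\le1/8$ and $\sup_s\|R_s(L)\|\le2$. Suppose that*
$$L'-L=LX_1+\iota mX_2,\qquad X_2=X_3L',\qquad \|X_1\|+\|X_2\|/\sigma+\|X_3\|\le\gamma\le c .$$
*Then $R_s(L')$ exists and equals $R_s(L)+O(\gamma)$ for all $s>0$. When $X_2=0$, the conclusion holds for any $L$ with $\sup_s\|R_s(L)\|\le2$.*

*Proof.* Let $V_s=(s-L)^{-1}\iota m$, and let $V_s^Q\ge0$ be the same matrix for $Q$. Since $\iota K\mathbf 1=\mathbf 1+QU\mathbf 1$, we have for $s\ge\sigma$
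$$V^Q_s\mathbf 1=\mathbf 1/s+(R_s(Q)-I)U\mathbf 1\le2/\sigma .$$
The identity $V_s=V_s^Q+V_s^Q(A-T)\iota^TV_s$ and (3.2) give $\|V_s\|\le4/\sigma$ in this range. For $s<\sigma$, the identity $V_s=\{I+(\sigma-s)(s-L)^{-1}\}V_\sigma$ gives $\|V_s\|\le12/s$.

In both ranges, therefore,
$$(s-L)^{-1}(L'-L)=(R_s(L)-I)X_1+V_sX_2=E_1+E_2L'/s$$
with $E_1,E_2=O(\gamma)$. Here $E_2=0$ if $s\ge\sigma$, and $E_2=sV_sX_3$ otherwise. Rearranging gives
$$(R_s(L)-E_2)(s-L')=s(I-E_1-E_2).$$
The right side is invertible, and the result follows. If $X_2=0$, no bound on $V_s$ is needed. ∎

**Lemma 5 (elimination).** *Consider a stage with $\|A\|>\sigma/(32d)$, $d^8\eta\le c$ and $\sup_s\|R_s(L)\|\le3/2$. There is a stage with one retained state fewer, with $\eta'=Cd^8\eta$, and with $R_s(L')=R_s(L)+O(d^2\sqrt\eta)$ for all $s$.*

*Proof.* (i) *The new stage.* Let $z$ have the largest exit rate $q=\|T\|/2$ under $T$. By (3.2), $\|T-A\|\le64d^2\sqrt\eta\,\|A\|$. Hence $q$ and $-A(z,z)$ both lie in $[\|A\|/3,\|A\|]$, and both exceed $\sigma/(96d)$. Use hats, and subscripts $A$ and $T$, for the elimination of $z$ from $A$ and $T$. The matrices $K_A$ and $J_T$ have norm at most $C$.

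Keep $Q$, and set
$$W'=W\setminus\{z\},\qquad \sigma'=\sigma/(100d),\qquad L'=Q+\iota'm(\hat A-\hat T)\iota'^T ,$$
with $m$ restricted to $W'$. Eliminating $F$ and then $z$ is the same as eliminating both together. It follows that $Q^{W'}=m\hat T$, $L'^{W'}=m\hat A$ and
$$m'(x)=m(x)\Big(1+\frac{T(x,z)}q\Big),\qquad U'=U+\frac{Je_ze_z^TK}{m(z)q}.$$
Thus $m\le m'\le2m$ and $\|U'\|\le\|U\|+1/q$, which gives (S1). Condition (S2) follows from Lemma 2, because $A'=(m/m')\hat A$.

The killing rates have decreased, so $H'\ge H$. Put $w=\sqrt{\eta\vee H}$. Then $w(x,u)w(u,y)\le w(x,y)$, and $|T-A|\le d\sigma\sqrt\eta\,w$, including on the diagonal. Considering a single jump gives $T\le(q+\sigma)H$ off the diagonal. Together with (S3), this yields
$$J_T(z,y)\le Cd\,w(z,y),\qquad |K_A(x,z)|\le Cd\,w(x,z).$$
By (2.2), $\hat T-\hat A=K_A(T-A)J_T$, and each entry of this product is a sum of four terms. Hence $|\hat T-\hat A|\le Cd^3\sigma\sqrt\eta\,w$, which gives (S3) with $\eta'=Cd^8\eta$.

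(ii) *The change in the resolvent.* We have $L'-L=\iota mY\iota^T$, where $Y$ is $T-A$ plus $\hat A-\hat T$ padded with zeros. Thus $\|Y\|\le C\|T-A\|\le Cd\sigma\sqrt\eta$. The matrix $\tilde A=A+Y$ has $\tilde A(z,z)=-q$ and the same Schur complement as $A$. By (2.3),
$$Y=AY_1+Y_2,\qquad Y_2=Y_3\tilde A,\qquad \|Y_2\|\le C\|Y\|,\qquad \|Y_1\|+\|Y_3\|\le Cd\|Y\|/\sigma .$$
Now $\iota mA=LJ$, $\tilde A\iota^T=m^{-1}KL'$ and $\|J\|=\|m^{-1}K\|=1$. Apply Lemma 4 with $X_1=JY_1\iota^T$, $X_2=Y_2\iota^T$ and $X_3=Y_3m^{-1}K$. ∎

**Lemma 6 (pruning).** *Let $d\ge3$. Consider a stage with $\|A\|\le\sigma/(32d)$ and $\sup_s\|R_s(L)\|\le3/2$. Suppose that*
$$\eta_1:=16d^2\eta\le(\delta/2)^{d-1},\qquad 0<d^2\delta\le c .$$
*Then there is a matrix $L'$ with $R_s(L')=R_s(L)+O(d^2\delta)$ for all $s$, with the following property. If $A=0$, then $L'$ is a generator. Otherwise $L'$ belongs to a stage with the same $W$, with $\eta'=Cd^2\eta$ and with $\|A'\|\ge\sigma'/4$.*

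*Proof.* (i) *Prune the rates.* The hypotheses give $\sqrt\eta\le\delta/(8d)$. Hence $\|T\|\le\sigma$, and the off-diagonal entries of $T$ are at most $\sigma/(2d)$.

For $u\ne v$ with $(u,v)\notin W\times W$ and $0<H(u,v)\le1/2$, put
$$\Gamma(u,v)=Q(u,v)\min\{1,\delta/H(u,v)\}.$$
Set all other entries of $\Gamma$ to zero. From any starting point, the killed chain makes the jump $u\to v$ with probability at most $H(u,v)$. For the pairs just described, the expected number of such jumps is therefore at most $H/(1-H)\le2H$. This number equals $Q(u,v)$ times the expected time spent at $u$.

Let $f(x)$ be the expected integral of $\Gamma\mathbf 1$ along the killed chain started at $x$. We have shown that $0\le f\le\gamma:=2d^2\delta$. There is no killing before $W$ is reached, so $U\Gamma\mathbf 1\le f$. Also $\Gamma\mathbf 1=\sigma\iota m\iota^Tf-Qf$, so $K\Gamma\mathbf 1=m(\sigma-T)\iota^Tf$. Therefore
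$$\|U\Gamma\|\le\gamma,\qquad \|m^{-1}K\Gamma\|\le2\gamma\sigma . \tag{6.2}$$

Let $L^0$ agree with $L-\Gamma$ outside $W\times W$, and choose its remaining block so that $(L^0)^W=L^W$. Then $0\le U^0\le U$, $0\le J^0\le J$ and $0\le K^0\le K$. By (2.3),
$$L^0-L=LU\Gamma+\iota K\Gamma U^0L^0 .$$
Since $\|U^0L^0\|=\|J^0\iota^T-I\|\le2$, Lemma 4, (S1) and (6.2) give $R_s(L^0)=R_s(L)+O(\gamma)$.

(ii) *Restore the row sums.* Let $h=J^0\mathbf 1=\mathbf 1-U^0\Gamma\mathbf 1$. Then $1-\gamma\le h\le1$, $h=1$ on $W$, and $L^0h=0$. The Doob transform $L^1=h^{-1}L^0h$ has zero row sums and Schur complement $L^W$. Define
$$L'=L^1+\delta\,\iota L^W\iota^T=L^1+L^1(\delta J^1\iota^T).$$
Conjugation by $h$ changes the resolvent by $O(\gamma)$, and $J^1$ is stochastic. The last assertion of Lemma 4 now gives $R_s(L')=R_s(L)+O(\gamma)$.

We have $U'=h^{-1}U^0h$ and $m'=K^0h$. By (2.2), $K-K^0=K\Gamma U^0$, so (6.2) gives $(1-3\gamma)m\le m'\le m$. Consequently $\|U'\|\le2/\sigma$ and $A'=vA$, where $v=(1+\delta)m/m'$ has entries in $[1,2]$. By Lemma 2, $A'$ is a $C\eta$-generator.

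(iii) *Bound the flows through $F$.* Outside $W\times W$, the off-diagonal entries of $L'$ are nonnegative. On $W\times W$, we have $L'=m'A'-\Phi$, where
$$\Phi=\iota^TL'U'L'\iota=\iota^TL^0U^0L^0\iota .$$
Fix $x\ne y$ in $W$. In the rest of this part, all entries are taken at $(x,y)$.

Expand $U$ in its Neumann series relative to the diagonal of $Q$. This writes $\iota^TQUQ\iota$, which is at most $mT$, as a sum of nonnegative weights of walks from $x$ to $y$ through $F$. The quantity $\Phi$ is the same sum with each edge multiplied by $1-\Gamma/Q$. After its loops are erased, a walk has at most $d-1$ edges. By (3.2), one of these edges $e$ has $H(e)\le H(x,y)^\alpha$. Hence
$$\Phi\le mT,\qquad\text{and}\qquad \Phi\le(1-\delta H^{-\alpha})^+\,mT\quad\text{if }H^\alpha\le1/2 . \tag{6.3}$$

By (S3), Lemma 3(i), and Lemma 3(ii) with parameters $\sigma/(2d)$ and $\eta_1/4$,
$$H\le\eta_1\vee\Pi_{\sigma/(4d)}[A].$$
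Put $\rho=8\|A\|\le\sigma/(4d)$. There are three cases.

*Case 1: $H\le\eta_1$.* Then $H^\alpha\le\delta/2$, so $\Phi=0$ by (6.3). If $A=0$, every pair is of this type and $L'$ is a generator. Assume from now on that $A\ne0$.

*Case 2: $\eta_1<H\le4dA^+/\sigma$.* Since $\alpha\le1/2$, condition (S3) gives
$$T\le A^+\{1+(\eta_1/H)^{1/2}\}\le A^+(1+\delta H^{-\alpha}/2).$$
Whether or not $H^\alpha\le1/2$, (6.3) yields $\Phi\le(1+\delta)mA^+=m'A'^+$.

*Case 3: neither of the above.* A maximizing path for $\Pi_{\sigma/(4d)}[A]$ then has at least two edges. Thus $H\le(4d\rho/\sigma)^2\Pi_\rho[A]$, and (S3) gives $T\le A^++\rho\sqrt{\eta_1\Pi_\rho[A]}$.

In all three cases,
$$\Phi/m'\le A'^++2\rho\sqrt{\eta_1\Pi_\rho[A']} . \tag{6.4}$$

(iv) *The new stage.* Let $T'$ be the generator with off-diagonal entries $A'^+\vee(\Phi/m')$. Put
$$Q'=L'+\iota m'(T'-A')\iota^T,\qquad \sigma'=\rho/2 .$$
Then $Q'$ is a generator, (S1) holds, and $\sigma'/4\le\|A'\|\le\sigma'/2$. By (6.4) and Lemma 3(iii), with $\eta_2=Cd^2\eta$,
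$$0\le T'-A'\le3\rho\sqrt{\eta_2(\eta_2\vee\Pi_\rho[A'])}$$
off the diagonal. The exit rates of $T'$ are thus at most $\sigma'/2+6d\sigma'\sqrt{\eta_2}\le\sigma'$. Lemma 3(i) gives $H'\ge\Pi_\rho[T']\ge\Pi_\rho[A']$, so (S3) holds with $\eta'=36\eta_2$. ∎

The last two lemmas return from resolvents to the time domain. The first is a quantitative form of the polygon argument of Dmitriev and Dynkin [5].

**Lemma 7.** *If $Q$ is a generator and $\sup_s\|R_s(L)-R_s(Q)\|\le cd^{-2}$, then*
$$\|(tL)^je^{tL}\|\le d^C,\qquad t\ge0,\quad j=0,1,2. \tag{6.5}$$

*Proof.* Let $\omega>0$. Suppose that a complex vector $f$ has $\|f\|=1$ and $\|(i\omega-Q)f\|\le\kappa\omega$. Put $\varphi(\theta)=\max_x\operatorname{Re}(e^{i\theta}f(x))$. At a maximizing state, $\operatorname{Re}(e^{i\theta}Qf(x))\le0$. Hence $\varphi'\le\kappa$ almost everywhere, and by periodicity $\max\varphi-\min\varphi\le2\pi\kappa$.

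Here $\max\varphi=1$. The arguments of the values of $f$ leave a gap of at least $2\pi/d$, so $\min\varphi\le\cos(\pi/d)\le1-2/d^2$. It follows that $\|(\pm i\omega-Q)^{-1}\|\le\pi d^2/\omega$.

Combine this with a Neumann series and with the bound $\|(\lambda-Q)^{-1}\|\le1/\operatorname{Re}\lambda$ in the right half-plane. We obtain $\|(\lambda-Q)^{-1}\|\le Cd^2/|\lambda|$ on the sector
$$\Sigma=\{\lambda\ne0:\operatorname{Re}\lambda\ge-cd^{-2}|\lambda|\}.$$
For $\lambda\in\Sigma$ and $s=|\lambda|$, we have $(\lambda-L)(s-L)^{-1}=I+(\lambda/s-1)R_s(L)$. With $Q$ in place of $L$, this matrix has an inverse of norm at most $Cd^2$. By hypothesis, the same is then true for $L$. So $L$ satisfies the same bound on $\Sigma$, and Cauchy's formula along the boundary of $\Sigma\cap\{|\lambda|\ge1/t\}$ gives (6.5). ∎

**Lemma 8.** *Let $P$ be measurable and satisfy (A1)–(A3), and put $G_s=s\int_0^\infty e^{-st}P_t\,dt$. Suppose that $L$ satisfies (6.5) and $\sup_s\|G_s-R_s(L)\|\le\gamma$, where $\varepsilon\le\gamma\le d^{-C}$. Then $\sup_t\|P_t-e^{tL}\|\le d^C\gamma$.*

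*Proof.* Fix $t>0$. Put $s=1/t$, $R=R_s(L)$ and $E_t=P_t-e^{tL}$. The function $Z(u)=s\int_0^\infty e^{-sv}P_{u+v}\,dv$ is Lipschitz, with $Z'=s(Z-P_u)$ almost everywhere. By (A3), $Z(u)=RP_u+O(\gamma)$. Hence
$$RZ'=s(R-I)Z+O(s\gamma)=LRZ+O(s\gamma).$$
Variation of constants on $[0,t]$ gives $R^2E_t=O(d^C\gamma)$. Multiplying by $(I-tL)^2e^{tL}$ and using (6.5), we get $e^{tL}E_t=O(d^C\gamma)$. The same argument on the right gives $E_te^{tL}=O(d^C\gamma)$.

Comparing $P_{2t}$ with $P_t^2$ now yields
$$\|E_{2t}\|\le\|E_t\|^2+\gamma_1,\qquad \gamma_1=d^C\gamma\le1/4 .$$
The inequality $\|E_t\|\le2\gamma_1$ holds for all small $t$ by (A2), and it passes from $t$ to $2t$. ∎

### 6.2. Preliminaries

We now carry out the two steps described in Section 3.

**Proposition 1.** *There is an absolute constant $C_1$ with the following property. If $G$ is an $\eta$-resolvent on $d$ states and $C_1^d\eta\le1$, then some real $L$ with $L\mathbf 1=0$ satisfies $\sup_s\|G_s-R_s(L)\|\le C_1^d\eta$.*

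*Proof.* We use induction on $d$, the case $d=1$ being trivial. If $\|N_s\|<1/10$ for all $s$, letting $r\to0$ in (3.1) gives $\|N_s\|\le2\eta$, and we take $L=0$. Otherwise choose $\sigma$ with $\|N_\sigma\|=1/10$, and a row $z$ attaining this norm.

(i) *The fast scale.* Put $B=\sigma(I-G_\sigma^{-1})$, so that $R_\sigma(B)=G_\sigma$. Then $\|B+\sigma N_\sigma\|\le\sigma/90$ and $BG_\sigma=-\sigma N_\sigma$. Hence $\sigma/11\le\|B\|\le\sigma/9$. By (6.1),
$$-B(z,z)\ge\sigma(1/20-1/90-\eta)\ge\|B\|/3 .$$
For $s\ge\sigma$ and $\theta=\sigma/s$, (3.1) says that $N_s\{I-(1-\theta)N_\sigma\}=\theta N_\sigma+O(\eta)$. The matrix $I-R_s(B)$ solves this equation exactly, so $G_s=R_s(B)+O(\eta)$. After multiplying $\eta$ by a constant, we may assume that $G_s=R_s(B)$ for $s\ge\sigma$.

By Lemma 1 and the induction hypothesis, there is a matrix $\hat L$ with zero row sums such that
$$\sup_s\|\hat G_s-R_s(\hat L)\|\le\eta':=CC_1^{d-1}\eta .$$
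The number $\eta'$ is small when $C_1$ is large. Since $\hat G_\sigma=R_\sigma(\hat B)$ and $\|\hat N_\sigma\|\le1/5$, inversion gives $\hat L-\hat B=O(\sigma\eta')$. Define $L=B+\iota(\hat L-\hat B)\iota^T$. Its Schur complement is $\hat L$, and $R_s(L)=G_s+O(\eta')$ for $s\ge\sigma$.

(ii) *The slower scales.* Let $r<\sigma$ and $\theta=r/\sigma$. The two expressions in (3.1) equal $N_\sigma G_r-\theta G_\sigma N_r$ and $G_rN_\sigma-\theta N_rG_\sigma$. Multiplying by $-\sigma G_\sigma^{-1}$ on the appropriate side gives
$$Y:=LG_r+rN_r=O(\sigma\eta'),\qquad \tilde Y:=G_rL+rN_r=O(\sigma\eta').$$
Let $U,J,K$ belong to $L$ with $F=\{z\}$, and put $q=-L(z,z)\ge c\sigma$. With $a=Ke_z$ and $k=K_re_z$, we have
$$Le_z=q(\iota a-e_z),\qquad N_re_z=g_r(e_z-\iota k).$$
By (2.1), $K_r\tilde Ye_z=q(\hat G_ra-k)$. Hence $k=R_r(\hat L)a+O(\eta')$. Again by (2.1),
$$KYJ_r=(\hat L-r)\{\hat G_r-R_r(\hat L)\},\qquad KYe_z=g_r(\hat L-r)\{k-R_r(\hat L)a\}.$$
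Since $I=J_r\iota^T+e_ze_z^TN_r/g_r$, these identities show that $KY=(\hat L-r)Z$ with $Z=O(\eta')$. Therefore
$$Y=\iota KY-LUY=LX_1+rX_2,$$
where $X_1=JZ-UY$ and $X_2=-\iota Z$ are both $O(\eta')$. As $Y=rI-(r-L)G_r$, this is equivalent to
$$(r-L)(G_r-X_1)=r(I-X_1-X_2).$$
Thus $R_r(L)$ exists and equals $G_r+O(\eta')$. Taking $C_1$ large completes the induction. ∎

**Proposition 2.** *If $L_0$ is an $\eta_0$-generator on $d$ states and $0<\eta_0\le d^{-Cd}$, then some generator $Q$ satisfies $\sup_s\|R_s(L_0)-R_s(Q)\|\le d^C\eta_0^\alpha$.*

*Proof.* We may assume that $L_0\ne0$. If $d=2$, let $a$ and $b$ be its off-diagonal entries. Then $R_s(L_0)=I+L_0/(s+a+b)$, which forces $a+b>0$ and $a,b\ge-\eta_0(a+b)$. Replace $(a,b)$ by the nearest nonnegative pair with the same sum.

Let $d\ge3$. Take $W=S$, $L=L_0$ and $\sigma=4\|L_0\|$, and let $Q$ have the off-diagonal entries of $L_0^+$. By parts (i) and (iii) of Lemma 3, with $\rho=2\sigma$, this is a stage with $\eta=100d^2\eta_0$.

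Apply Lemma 5 whenever $\|A\|>\sigma/(32d)$, and Lemma 6 otherwise. Each use of Lemma 6 either ends with a generator or is followed by an elimination. Moreover, $A=0$ when only one state is retained. The procedure therefore produces a generator in at most $2d$ steps, provided that the hypotheses of the two lemmas continue to hold.

At every step, $\eta\le\eta_*:=(Cd^8)^{2d+1}\eta_0$. Use throughout
$$\delta=2(16d^2\eta_*)^\alpha\le d^C\eta_0^\alpha .$$
Since $\sqrt{\eta_*}\le\delta$, each step changes the resolvent by $O(d^2\delta)$, uniformly in $s$. The total change is $O(d^3\delta)$. The assumption on $\eta_0$ makes $d^3\delta$ and $d^8\eta_*$ as small as required. By induction, all resolvents have norm at most $3/2$ and all the hypotheses hold. ∎

### 6.3. Proofs of theorems

**Proof of Theorems 1 and 2.** We may assume that $\varepsilon\le d^{-C_0d}$ for a large absolute constant $C_0$. Otherwise both bounds exceed $2$ for suitable $C$, and the zero matrix suffices.

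(i) *Pass to the Laplace transform.* Choose $b>0$ such that $\|P_u-I\|\le\varepsilon$ for $u\le b$. The step function $P_{b\lfloor t/b\rfloor}$ is within $2\varepsilon$ of $P_t$ and satisfies (A1)–(A3) with $7\varepsilon$. We may thus assume that $P$ is measurable.

Let $\mu_s$ be the exponential law of rate $s$, and put $G_s=\int P_t\,\mu_s(dt)$. For $\theta=r/s\le1$, we have $\mu_r=\theta\mu_s+(1-\theta)\mu_s*\mu_r$. By (A3),
$$\|G_r-\theta G_s-(1-\theta)G_sG_r\|\le\varepsilon,$$
and the same holds with the product reversed. These are the inequalities (3.1). Hence $G$ is an $\varepsilon$-resolvent.

(ii) *Construct the semigroups.* Proposition 1 gives a matrix $L$ with $\sup_s\|G_s-R_s(L)\|\le C_1^d\varepsilon$. In particular, $L$ is a $C_1^d\varepsilon$-generator. Proposition 2 gives a generator $Q$ with
$$\sup_s\|R_s(L)-R_s(Q)\|\le d^C\varepsilon^\alpha,\qquad \sup_s\|G_s-R_s(Q)\|\le d^C\varepsilon^\alpha .$$
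By Lemma 7, both $L$ and $Q$ satisfy (6.5). Applying Lemma 8 to $Q$ proves Theorem 1, and applying it to $L$ proves Theorem 2. ∎

**Proof of Corollary 1.** The row-normalized positive part of $e^{tL}$ is within $\eta$ of $e^{tL}$ and satisfies (A1)–(A3) with $\varepsilon=4\eta$. Apply Theorem 1. ∎

**Proof of Theorem 3.** Take the family (5.1) with $16dp^{d-1}=\varepsilon$. Then $p\ge\varepsilon^\alpha/32$. Conditions (A1) and (A2) and analyticity are clear.

(i) *The error in (1.1).* Drive the $\Lambda$-chain by independent trials with success probability $p$, starting from $i<d$. Let $2d\le n\le4d$. Except on an event of probability at most $4dp^{d-1}$, the first $n$ trials contain no run of $d-1$ successes. Off that event, the position at time $n$ is $d$ if the first $d-i$ trials succeed. Otherwise it is one plus the length of the final run of successes.

This rule uses only the first $d-1$ and the last $d-1$ trials, whose joint law does not depend on $n$. Hence
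$$\|\Lambda^n-\Lambda^{2d}\|\le16dp^{d-1}=\varepsilon,\qquad 2d\le n\le4d .$$
The matrices $\Lambda_n=\Lambda^{\min(n,2d)}$ therefore satisfy $\|\Lambda_{k+n}-\Lambda_k\Lambda_n\|\le\varepsilon$ for all $k,n\ge0$. Averaging over independent Poisson variables gives (A3).

(ii) *The distance to a Markov semigroup.* For $i<d$ and all $t$,
$$P_1(i,i+1)\ge p/e,\qquad P_t(d,d)=1,\qquad P_t(1,d)\le2dp^{d-1}\le1/8 . \tag{6.6}$$
Suppose that $\sup_t\|P_t-e^{tQ}\|<p/e$. Then $e^Q(i,i+1)>0$ for every $i<d$, so the finite $Q$-chain reaches $d$ almost surely from every state. Thus $e^{tQ}(1,d)$ and $e^{tQ}(d,d)$ have the same limit as $t\to\infty$. By (6.6), the first is at most $1/8+1/e<1/2$ and the second is at least $1-1/e>1/2$. This contradiction shows that the distance is at least $p/e\ge\varepsilon^\alpha/100$. ∎

**Proof of Theorem 4.** Use (5.1) with $p=1/2$ and with $d$ so large that $16d\,2^{1-d}\le\min(\varepsilon,1)$. Make all further states absorbing. Suppose that a standard transition function lies at uniform distance less than $1/(2e)$, and let $\pi(i,j)$ be the limits of its entries as $t\to\infty$ [3].

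By (6.6), every state $j<d$ leads to $d$, and
$$\sum_{j<d}\pi(1,j)\ge7/8-1/(2e)>1/2 .$$
If $\pi(1,j)>0$, then $j$ is positive recurrent. Since it leads to $d$, it lies in the same class as $d$, and so $\pi(1,j)\le\pi(j,j)=\pi(d,j)$. But $\sum_{j<d}\pi(d,j)\le1/(2e)$ by (6.6), a contradiction. ∎
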